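\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\title[The biholomorphic parametrization of $p$-Weil--Petersson curves]
{The biholomorphic parametrization of $p$-Weil--Petersson curves: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wei and Matsuzaki proved that for $p>1$ the logarithm of the derivative maps the space of $p$-Weil--Petersson embeddings of the real line, in its Bers coordinates, biholomorphically onto a domain of the $p$-Besov space. We give a short proof which works directly with Beltrami coefficients on the whole plane. The length--area inequality on a torus and a telescoping series show that the map is well defined and holomorphic. The Whitney extension of a vector field on the curve gives a right inverse of its derivative. Conformal welding, pre-Schwarzian derivatives and composition operators are not needed.
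\end{abstract}

\maketitle

\section{Introduction}

The $p$-Weil--Petersson Teichm\"uller space $T_p$ consists of the points of the universal Teichm\"uller space that are represented by Beltrami coefficients $p$-integrable in the hyperbolic metric. Its theory goes back to Cui \cite{Cu} and Takhtajan and Teo \cite{TT} for $p=2$, and to Guo \cite{Gu} for $p>2$. Shen \cite{Sh} recognized the homeomorphisms $f$ in $T_2$ by the condition $\log f'\in H^{1/2}$. The dependence of $\log f'$ on $f$, and the analogous question for curves, were studied by Shen and Tang \cite{ST} and by Shen and Wu \cite{SW}.

Wei and Matsuzaki \cite{WM} brought these results together by simultaneous uniformization. Take a quasiconformal homeomorphism of $\mathbb C$ whose complex dilatation is hyperbolically $p$-integrable on both half-planes $\mathbb U$ and $\mathbb L$. Its restriction $\gamma$ to $\mathbb R$ is called a $p$-Weil--Petersson embedding. The normalized embeddings form a complex manifold ${\rm WPC}_p\cong T_p(\mathbb U)\times T_p(\mathbb L)$. Let $B_p(\mathbb R)$ be the $p$-Besov space and $B_p^{\mathbb R}(\mathbb R)$ its real part; see Section \ref{prelim} for the definitions. The main theorem of \cite{WM} (Theorem 1.1 there, with the supplements in its Sections 3 and 5) reads as follows.

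\begin{theorem}\label{main}
Let $p>1$. Every $p$-Weil--Petersson embedding $\gamma$ is locally absolutely continuous, and $\log\gamma'\in B_p(\mathbb R)$. The map
$$
L:{\rm WPC}_p\cong T_p(\mathbb U)\times T_p(\mathbb L)\to B_p(\mathbb R),\qquad L(\gamma)=\log\gamma',
$$
is biholomorphic onto its image. The image is a contractible open set containing $B_p^{\mathbb R}(\mathbb R)$.
\end{theorem}

We know of two earlier proofs. In \cite{WM}, $\gamma$ is factored into conformal maps by welding. The holomorphy of $L$ then comes from the pre-Schwarzian model of $T_p$, the trace theorem for analytic Besov spaces, the boundedness of composition operators on $B_p(\mathbb R)$, and the Hartogs theorem. Absolute continuity is taken from the theory of BMO embeddings. A local inverse is obtained at arc-length parametrizations from the quasiconformal extension of Semmes \cite{Se} and Shen and Wu \cite{SW}, and it is moved to other points by right translations. The later proof of Matsuzaki \cite{Mat} also rests on welding, the pre-Schwarzian model and composition operators. It shows that the derivative of $L$ is onto by decomposing the Besov space into two pulled-back analytic Besov spaces. That proof also covers $p=1$ with a modified target space, a case we do not consider.

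In this paper, we treat both half-planes at once and never factor $\gamma$. Let $\mathcal M_p$ be the set of $p$-integrable Beltrami coefficients on $\mathbb C$, and let $\gamma_\mu$ be the normalized embedding given by $\mu\in\mathcal M_p$. Theorems \ref{holo} and \ref{right} give the following statement, in which no Teichm\"uller space appears.

\begin{theorem}\label{upstairs}
For $p>1$, the map $\widetilde L(\mu)=\log\gamma_\mu'$ is holomorphic from $\mathcal M_p$ to $B_p(\mathbb R)$, and
$$
\Vert\widetilde L(\mu)\Vert_{B_p}\leq C(p,k)\Vert\mu\Vert_p\qquad(\Vert\mu\Vert_\infty\leq k<1).
$$
At every point, the derivative of $\widetilde L$ has a bounded linear right inverse.
\end{theorem}

The proof has three steps. In Section \ref{midpoints}, we compare the logarithm of the difference quotient of $\gamma_\mu$ on an interval with that on its halves. The change is bounded by an average of $|\mu|$ against a fixed kernel, although the problem is nonlinear. In Section \ref{holomorphic}, we halve repeatedly toward the two endpoints $a$ and $b$. This writes $\log\gamma_\mu'(b)-\log\gamma_\mu'(a)$ as a series that converges geometrically in the norm defining $B_p(\mathbb R)$. In Section \ref{biholomorphic}, we extend the vector field $\int v\,d\gamma$ from the curve to the plane. Its $\bar\partial$-derivative gives a variation of $\mu$ that changes $\log\gamma'$ by $v$. This problem is linear, so no map has to be shown to be injective or quasiconformal. The inverse function theorem then yields the biholomorphy. The assertions on the shape of the image are proved in Section \ref{real}.

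Besides classical results, we quote only the theorem that provides $T_p$ with its complex structure (Theorem \ref{structure}). The statement of Theorem \ref{main} presupposes this structure, and Theorem \ref{upstairs} is independent of it.

The ingredients have the following origins. Lemma \ref{Grotzsch} is a form of the Gr\"otzsch inequality for cross-ratios; see Ahlfors \cite[Chapter III]{Ah}. Shishikura \cite{Shi} used that inequality to control the complex logarithm of a difference quotient at a single point. The work closest to Sections \ref{midpoints} and \ref{holomorphic} is that of Martin and Yao \cite{MY} on homeomorphisms of $\mathbb R$ onto itself. They integrate a modulus inequality for quadrilaterals over all intervals and use telescoping to characterize $T_p$ by the quasisymmetric ratio, following Bishop for $p=2$. They also show that the Beurling--Ahlfors extension has $p$-integrable dilatation, and they quote the Besov description from earlier work. Extending functions from a chord-arc curve with a controlled $\bar\partial$-derivative is the method of Semmes \cite{Se}, and the reduction to the surjectivity of the derivative is used in \cite{WM,Mat}. What we add is the series for $\log\gamma'$ of a complex embedding, which gives the Besov estimate and holomorphy together, and the explicit linear right inverse at an arbitrary point.

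\section{The Bers coordinates and the $p$-Besov space}\label{prelim}

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. We write $z=x+iy$ and $\zeta=\xi+i\eta$. Let $X_p$ be the Banach space of measurable functions $\mu$ on $\mathbb C$ with finite norm $\Vert\mu\Vert_\infty+\Vert\mu\Vert_p$, where
$$
\Vert\mu\Vert_p^p=\iint_{\mathbb C}\frac{|\mu(z)|^p}{y^2}\,dxdy.
$$
The open set $\mathcal M_p=\{\mu\in X_p:\Vert\mu\Vert_\infty<1\}$ is the product of the corresponding sets $\mathcal M_p(\mathbb U)$ and $\mathcal M_p(\mathbb L)$ on the upper and the lower half-plane.

We use two classical facts on quasiconformal maps.

\begin{enumerate}
\item[(Q1)] (Ahlfors and Bers; see \cite[Chapter V]{Ah}.) If $\Vert\mu\Vert_\infty<1$, there is a unique quasiconformal homeomorphism $G=G^\mu$ of $\mathbb C$ with complex dilatation $\mu$ that fixes $0$ and $1$. The value $G^\mu(z)$ is continuous in $(\mu,z)$ and holomorphic in $\mu\in L^\infty$. For $\dot\mu\in L^\infty$, we have $\frac{d}{ds}G^{\mu+s\dot\mu}|_{s=0}=W\circ G$. Here $W$ is continuous, $W(\zeta)=O(|\zeta|\log|\zeta|)$ at infinity, and its distributional derivative is given by
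$$
W_{\bar\zeta}\circ G=\frac{\dot\mu}{1-|\mu|^2}\cdot\frac{G_z}{\overline{G_z}}.
$$
\item[(Q2)] (Quasisymmetry; see \cite[Chapter 3]{AIM}.) For a quasiconformal homeomorphism $G$ of $\mathbb C$ and $A>0$, there is $C>0$ such that $|z-z_1|\leq A|z-z_2|$ implies $|G(z)-G(z_1)|\leq C|G(z)-G(z_2)|$.
\end{enumerate}

\begin{definition}
For $\mu\in\mathcal M_p$, let $\gamma_\mu=G^\mu|_{\mathbb R}$, and let ${\rm WPC}_p=\{\gamma_\mu:\mu\in\mathcal M_p\}$. A {\it $p$-Weil--Petersson embedding} is a map $c\gamma_\mu+c'$ with $c,c'\in\mathbb C$ and $c\neq0$.
\end{definition}

The constants $c$ and $c'$ do not affect $\log\gamma'$ modulo constants, so it is enough to consider the maps $\gamma_\mu$.

Let $H_+^\mu$ be the quasiconformal self-map of $\mathbb U$ with complex dilatation $\mu|_{\mathbb U}$ that fixes $0$, $1$ and $\infty$. The space $T_p(\mathbb U)$ is the quotient of $\mathcal M_p(\mathbb U)$ in which $\mu$ and $\nu$ are identified when $H_+^\mu=H_+^\nu$ on $\mathbb R$. We define $H_-^\mu$ and $T_p(\mathbb L)$ in the same way on $\mathbb L$. The complex structure of these spaces is given by the following theorem \cite[Theorem 4.1]{WM-1}; see \cite{TT,Ya} for $p=2$ and $p\geq2$.

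\begin{theorem}\label{structure}
The Bers embedding makes $T_p(\mathbb U)$ a complex Banach manifold. The projection $\mathcal M_p(\mathbb U)\to T_p(\mathbb U)$ is holomorphic and has a local holomorphic right inverse at every point of $T_p(\mathbb U)$. The same holds on $\mathbb L$.
\end{theorem}

Let $\widetilde\pi:\mathcal M_p\to T_p(\mathbb U)\times T_p(\mathbb L)$ be the product of the two projections. The {\it Bers coordinates} on ${\rm WPC}_p$ come from the following standard observation.

\begin{proposition}\label{Bers}
For $\mu,\nu\in\mathcal M_p$, we have $\gamma_\mu=\gamma_\nu$ if and only if $\widetilde\pi(\mu)=\widetilde\pi(\nu)$.
\end{proposition}

\begin{proof}
If $\gamma_\mu=\gamma_\nu$, then $G^\mu$ and $G^\nu$ map each half-plane onto the same domain. Composing with the normalized Riemann maps of the two domains gives $H_\pm^\mu=H_\pm^\nu$ on $\mathbb R$. Conversely, if these equalities hold, the maps $(H_\pm^\nu)^{-1}\circ H_\pm^\mu$ form a quasiconformal homeomorphism $h$ of $\mathbb C$ fixing $\mathbb R$ pointwise. By uniqueness, $G^\mu=G^\nu\circ h$.
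\end{proof}

Next, let $\mathcal I$ be the set of intervals $I=[a,b]$ with $a<b$. We give it the measure
$$
d\sigma=\frac{da\,db}{(b-a)^2}=\frac{dx\,dt}{2t^2}\qquad(I=[x-t,x+t]).
$$
The left and right halves of $I$ are denoted by $I^-$ and $I^+$. The {\it dyadic subintervals} of $I$ are $I$ and the intervals obtained from it by repeated halving. For a function $u$ on $\mathbb R$, we put $\Delta u([a,b])=u(b)-u(a)$, and $u_I$ is the mean of $u$ on $I$.

\begin{definition}
The {\it $p$-Besov space} $B_p(\mathbb R)$ is the Banach space of locally integrable complex-valued functions $u$, modulo constants, with $\Vert u\Vert_{B_p}=\Vert\Delta u\Vert_{L^p(\sigma)}<\infty$. The real-valued functions form the real subspace $B_p^{\mathbb R}(\mathbb R)$.
\end{definition}

This norm is a constant multiple of the one in \cite{WM}. We need two elementary lemmas. For $z\notin\mathbb R$ and $A\geq1$, let $AI_z=[x-A|y|,x+A|y|]$ and $I_z=1I_z$. Set
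$$
\omega_v(I)=\left(\frac1{|I|^2}\int_I\int_I|v(s)-v(t)|^p\,dsdt\right)^{1/p}.
$$
Jensen's inequality gives $\int_I|v-v_I|^p\leq|I|\,\omega_v(I)^p$.

\begin{lemma}\label{osc}
For $v\in B_p(\mathbb R)$, the function $z\mapsto\omega_v(AI_z)$ belongs to $X_p$, and its norm is at most $C(p,A)\Vert v\Vert_{B_p}$.
\end{lemma}

\begin{proof}
Since $|s-t|\leq|I|$ for $s,t\in I$, we have $\omega_v(I)^p\leq2\Vert v\Vert_{B_p}^p$. If $s,t\in AI_z$, then $|y|\geq|s-t|/(2A)$ and $|x-s|\leq A|y|$. The integral of $|AI_z|^{-2}y^{-2}$ over these $z$ is at most $2A|s-t|^{-2}$. Fubini's theorem now gives the bound for $\Vert\cdot\Vert_p$.
\end{proof}

The second lemma is a dyadic form of the exponential integrability of functions in a critical Besov space (compare \cite{Pe}).

\begin{lemma}\label{exp}
Let $\varepsilon_J\geq0$ be indexed by the dyadic subintervals $J$ of $I$, and assume that $\sum_J\varepsilon_J^p\leq M^p$. Then $g=\sum_J\varepsilon_J1_J$ satisfies $\int_Ie^{qg}\leq C(p,q,M)|I|$ for every $q>0$.
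\end{lemma}

\begin{proof}
We may assume that $|I|=1$ and $M>0$. Let $g_n$ be the part of the sum with $|J|=2^{-n}$. Then $\Vert g_n\Vert_{L^p(I)}\leq2^{-n/p}M$. By Chebyshev's inequality, $\sum_{j\geq n}g_j\leq M$ outside a set of measure at most $C(p)2^{-n}$. By H\"older's inequality, $\sum_{j<n}g_j\leq Mn^{1/p'}$ almost everywhere. Hence
$$
|\{g>M(1+n^{1/p'})\}|\leq C(p)2^{-n}\qquad(n\geq0).
$$
The claim follows because $\sum_n2^{-n}\exp\bigl(qM(n+1)^{1/p'}\bigr)<\infty$.
\end{proof}

\section{The distortion of midpoints}\label{midpoints}

In this section, we estimate how far $\gamma_\mu$ is from preserving the midpoint of an interval. For $\Vert\mu\Vert_\infty<1$ and $I=[a,b]$, let
$$
F_\mu(I)=\log\frac{G^\mu(b)-G^\mu(a)}{b-a}.
$$
The quotient is continuous and nonzero on a convex set of triples $(\mu,a,b)$. We take the continuous branch with $F_0=0$, which is holomorphic in $\mu$ by (Q1). For any function $F$ on $\mathcal I$, we put
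$$
D^\pm F(I)=F(I^\pm)-F(I),\qquad DF=(D^-F,D^+F).
$$

\begin{lemma}\label{Grotzsch}
If $\Vert\mu\Vert_\infty\leq k<1$ and $I=[x-t,x+t]$, then
$$
|D^\pm F_\mu(I)|\leq C(k)\iint_{\mathbb C}\frac{|\mu(x+t\zeta)|}{|\zeta^3-\zeta|}\,d\xi d\eta.
$$
\end{lemma}

\begin{proof}
After an affine change of variable, we may assume that $I=[-1,1]$. Let $G=G^\mu$ and
$$
\rho=\frac{G(0)-G(-1)}{G(1)-G(-1)}.
$$
Then $D^-F_\mu(I)=\log2\rho$ and $D^+F_\mu(I)=\log2(1-\rho)$. The branches are obtained by continuation along $s\mu$, $0\leq s\leq1$, from the value $0$.

We lift $G$ to a torus. Choose $\ell>0$ so that the Weierstrass function of the lattice $\Lambda=\ell(\mathbb Z+i\mathbb Z)$ satisfies $(\wp')^2=4(\wp^3-\wp)$. Its values at $\ell/2$, $i\ell/2$ and $(1+i)\ell/2$ are $1$, $-1$ and $0$. Let $f$ be the quasiconformal homeomorphism of $\mathbb C$ with $f(0)=0$, $f(\ell)=1$ and complex dilatation $(\mu\circ\wp)\overline{\wp'}/\wp'$. This dilatation is even and $\Lambda$-periodic, so $f$ conjugates $z\mapsto-z$ and the translations in $\Lambda$ to conformal automorphisms. It follows that $f$ is odd and that $f(z+w)=f(z)+f(w)$ for $w\in\Lambda$. Hence
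$$
f(z)=\alpha z+\beta\bar z+(\text{a $\Lambda$-periodic function}).
$$

Let $\langle\cdot\rangle$ denote the mean over a period square. Then $\alpha=\langle f_z\rangle$ and $\beta=\langle f_{\bar z}\rangle$. By Parseval's identity, the Jacobian satisfies $\langle J_f\rangle=|\alpha|^2-|\beta|^2$. In particular, $\kappa=\beta/\alpha$ lies in the unit disk. With $K_f=(1+|\mu\circ\wp|)/(1-|\mu\circ\wp|)$, the Cauchy--Schwarz inequality gives
$$
(|\alpha|+|\beta|)^2\leq\langle|f_z|+|f_{\bar z}|\rangle^2=\langle\sqrt{K_fJ_f}\rangle^2\leq\langle K_f\rangle(|\alpha|^2-|\beta|^2).
$$
Thus $(1+|\kappa|)/(1-|\kappa|)\leq\langle K_f\rangle$. This implies $|\kappa|\leq k$. Subtracting $1$ from both sides and substituting $\zeta=\wp(z)$, we also obtain
\begin{equation}\label{kappa}
|\kappa|\leq\frac{\langle|\mu\circ\wp|\rangle}{1-k}=\frac1{2\ell^2(1-k)}\iint_{\mathbb C}\frac{|\mu(\zeta)|}{|\zeta^3-\zeta|}\,d\xi d\eta.
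\end{equation}

It remains to express $\rho$ by $\kappa$. We have $f(\Lambda)=\mathbb Z+\tau\mathbb Z$ with $\tau=f(i\ell)=i(1-\kappa)/(1+\kappa)$. Since $f$ is odd, $f(w/2)=f(w)/2$ for $w\in\Lambda$. The function $G\circ\wp\circ f^{-1}$ is elliptic of order two with its poles on $f(\Lambda)$, so it is an affine function of the Weierstrass function of that lattice. Evaluating it at the half-periods shows that $\rho=\lambda(\tau)$. Here $\lambda:\mathbb U\to\mathbb C\setminus\{0,1\}$ is the elliptic modular function, and $\lambda(i)=1/2$. By (Q1), $\tau$ varies continuously along $s\mu$. Therefore $D^\pm F_\mu(I)=\Phi^\pm(\kappa)$, where $\Phi^-$ and $\Phi^+$ are the holomorphic branches of $\log2\lambda(\tau)$ and $\log2(1-\lambda(\tau))$ on $|\kappa|<1$ that vanish at $0$. These two functions do not depend on $\mu$. Hence $|\Phi^\pm(\kappa)|\leq C(k)|\kappa|$ for $|\kappa|\leq k$, and \eqref{kappa} completes the proof.
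\end{proof}

\begin{lemma}\label{Lp}
Let $\mu\in\mathcal M_p$ and $\Vert\mu\Vert_\infty\leq k<1$. Then
$$
\int_{\mathcal I}|D^\pm F_\mu|^p\,d\sigma\leq C(p,k)\Vert\mu\Vert_p^p,\qquad
\sum_J|D^\pm F_\mu(J)|^p\leq C(p,k)\Vert\mu\Vert_p^p,
$$
where $J$ runs over the dyadic subintervals of any one interval.
\end{lemma}

\begin{proof}
Each of $|\zeta|$ and $|\zeta\pm1|$ is at least $|\eta|$, and at most one of them is less than $1/2$. Hence $|\zeta^3-\zeta|\geq c|\eta|(1+|\zeta|^2)$ with an absolute constant $c>0$. By Lemma \ref{Grotzsch}, it suffices to prove both inequalities for
$$
m([x-t,x+t])=\iint_{\mathbb C}\frac{|\mu(x+t\zeta)|}{|\eta|(1+|\zeta|^2)}\,d\xi d\eta
=\iint_{\mathbb C}\frac{t}{t^2+|\zeta-x|^2}\cdot\frac{|\mu(\zeta)|}{|\eta|}\,d\xi d\eta.
$$
For fixed $\zeta\notin\mathbb R$, the substitution $z=x+t\zeta$ shows that $\int|\mu(x+t\zeta)|^p\,d\sigma\leq|\eta|\,\Vert\mu\Vert_p^p$. Minkowski's inequality applied to the first expression gives
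$$
\Vert m\Vert_{L^p(\sigma)}\leq\Vert\mu\Vert_p\iint_{\mathbb C}\frac{|\eta|^{1/p-1}}{1+|\zeta|^2}\,d\xi d\eta
=\pi\Vert\mu\Vert_p\int_{\mathbb R}\frac{|\eta|^{1/p-1}}{\sqrt{1+\eta^2}}\,d\eta.
$$
The last integral converges because $1<p<\infty$.

For $J=[x-t,x+t]$, let $R_J\subset\mathcal I$ consist of the intervals $[x'-t',x'+t']$ with $x'\in J$ and $t/2<t'\leq t$. Then $\sigma(R_J)=1$, and the second expression shows that $m(J)\leq6m$ on $R_J$. For distinct dyadic $J$, the sets $R_J$ are disjoint up to null sets. Hence $\sum_Jm(J)^p\leq6^p\Vert m\Vert_{L^p(\sigma)}^p$.
\end{proof}

\section{Holomorphic dependence of the logarithmic derivative}\label{holomorphic}

We first obtain the derivative of $\gamma_\mu$ from the dyadic sum in Lemma \ref{Lp}. The notation $I\to x$ means that $x\in I$ and $|I|\to0$.

\begin{proposition}\label{ac}
For $\mu\in\mathcal M_p$, the embedding $\gamma=\gamma_\mu$ is locally absolutely continuous. The limit $u(x)=\lim_{I\to x}F_\mu(I)$ exists almost everywhere, $u$ is locally integrable, and $e^u=\gamma'$. For every $q\geq1$ and every $I=[a,b]$,
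\begin{equation}\label{RH}
\left(\frac1{|I|}\int_I|\gamma'|^q\right)^{1/q}\leq C(p,q,\mu)\,\frac{|\gamma(b)-\gamma(a)|}{b-a}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $I$ and write $F=F_\mu$. By Lemma \ref{Lp}, we can apply Lemma \ref{exp} to $\varepsilon_J=|D^-F(J)|+|D^+F(J)|$, with $M$ independent of $I$. Going down from $I$ to a dyadic subinterval $J=[s,t]$, we see that
\begin{equation}\label{chain}
|F(J)-F(I)|\leq g\quad\text{on }J.
\end{equation}
Hence $|\gamma(t)-\gamma(s)|=|J|\,|e^{F(J)}|\leq|e^{F(I)}|\int_s^te^g$. By addition and continuity, $|\gamma(t)-\gamma(s)|\leq|e^{F(I)}|\int_s^te^g$ for all $s<t$ in $I$. Thus $\gamma$ is absolutely continuous on $I$, and $|\gamma'|\leq|e^{F(I)}|e^g$ almost everywhere. Lemma \ref{exp} gives \eqref{RH}.

At a point $x\in I$ where $\gamma$ is differentiable and $g(x)<\infty$, we have $e^{F(J)}\to\gamma'(x)$ as $J\to x$, and $\gamma'(x)\neq0$ by \eqref{chain}. The intervals that contain $x$ and are shorter than a given length form a connected subset of $\mathcal I$, and $F$ is continuous. Hence $F(J)$ converges to a logarithm $u(x)$ of $\gamma'(x)$. Finally, $|u-F(I)|\leq g$ almost everywhere on $I$, so $u$ is integrable on $I$.
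\end{proof}

We write $\log\gamma'$ for this function $u$. It is recovered from $DF_\mu$ by a fixed linear operator.

\begin{lemma}\label{telescope}
There is a bounded linear operator $\Sigma:L^p(\sigma)^2\to L^p(\sigma)$ with the following property. If $F$ is a measurable function on $\mathcal I$ with $DF\in L^p(\sigma)^2$, and if $u(x)=\lim_{I\to x}F(I)$ exists almost everywhere, then $\Delta u=\Sigma(DF)$.
\end{lemma}

\begin{proof}
Let $S_\pm\delta(I)=\delta(I^\pm)$. In terms of one endpoint $s$ and the length $r$ of an interval, $d\sigma=ds\,dr/r^2$. Hence $S_\pm$ has norm $2^{-1/p}<1$ on $L^p(\sigma)$, and
$$
\Sigma(\delta^-,\delta^+)=\sum_{n=0}^\infty\left(S_+^n\delta^+-S_-^n\delta^-\right)
$$
is a bounded operator. For $\delta^\pm=D^\pm F=S_\pm F-F$, the sum of the first $N$ terms is $S_+^NF-S_-^NF$. This tends to $u(b)-u(a)$ at almost every $[a,b]$.
\end{proof}

\begin{theorem}\label{holo}
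The map $\widetilde L(\mu)=\log\gamma_\mu'$ is holomorphic from $\mathcal M_p$ to $B_p(\mathbb R)$. It satisfies $\Vert\widetilde L(\mu)\Vert_{B_p}\leq C(p,k)\Vert\mu\Vert_p$ for $\Vert\mu\Vert_\infty\leq k<1$. Its derivative in the direction $\dot\mu\in X_p$ is given by
\begin{equation}\label{derivative}
\Delta\bigl(d_\mu\widetilde L(\dot\mu)\bigr)=\Sigma(D\dot F),\qquad
\dot F(I)=\frac d{ds}F_{\mu+s\dot\mu}(I)\Big|_{s=0},
\end{equation}
where $D\dot F\in L^p(\sigma)^2$.
\end{theorem}

\begin{proof}
Proposition \ref{ac} and Lemmas \ref{Lp} and \ref{telescope} give $\Delta\widetilde L(\mu)=\Sigma(DF_\mu)$ and the estimate.

By Lemma \ref{Lp}, the maps $\mu\mapsto D^\pm F_\mu\in L^p(\sigma)$ are locally bounded. If $\varphi$ is continuous with compact support in $\mathcal I$, then $\int\varphi\,D^\pm F_\mu\,d\sigma$ is holomorphic in $\mu$ by (Q1). By density and local boundedness, this extends to all $\varphi\in L^{p'}(\sigma)$. A weakly holomorphic map between Banach spaces is holomorphic (see \cite{Mu}), so $\mu\mapsto DF_\mu$ is holomorphic. Its directional derivative in $L^p(\sigma)^2$ agrees with the pointwise derivative $D\dot F$. Since $\Sigma$ is bounded and $\Delta$ is a linear isometry of $B_p(\mathbb R)$ onto a closed subspace of $L^p(\sigma)$, the theorem follows.
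\end{proof}

\begin{remark}
The choice of branch does not matter. Two logarithms of $\gamma'$ in $B_p(\mathbb R)$ differ by $2\pi in$, where $n\in B_p(\mathbb R)$ is integer-valued. Then $|\Delta n|\leq|\Delta n|^p$ is $\sigma$-integrable, and this forces $n$ to be constant (see \cite{Br}).
\end{remark}

\section{The right inverse of the derivative and the biholomorphy}\label{biholomorphic}

We fix $\mu\in\mathcal M_p$ and write $G=G^\mu$, $\gamma=\gamma_\mu$, $\Gamma=\gamma(\mathbb R)$ and $d(\zeta)={\rm dist}(\zeta,\Gamma)$. Constants in this section may depend on $p$ and $\mu$. Changing $\log\gamma'$ in the direction $v$ moves the point $\gamma(x)$ with velocity $\int_0^xv\gamma'$. We extend this velocity field to the plane.

\begin{lemma}\label{Whitney}
To each function $v$ with $\Vert v\Vert_{B_p}<\infty$, one can assign linearly a function $V$ on $\mathbb C$, smooth off $\Gamma$, such that
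\begin{enumerate}
\item[(a)] $V(\gamma(x))=\int_0^xv\gamma'$ for $x\in\mathbb R$;
\item[(b)] $\Vert V_{\bar\zeta}\circ G\Vert_\infty+\Vert V_{\bar\zeta}\circ G\Vert_p\leq C\Vert v\Vert_{B_p}$;
\item[(c)] $V$ is Lipschitz on $\mathbb C$ if $v$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{RH} and H\"older's inequality, $v\gamma'$ is locally integrable. We define $V$ on $\Gamma$ by (a). Take a Whitney partition of unity $\{\psi_j\}$ on $\mathbb C\setminus\Gamma$ (see \cite[Section VI.1]{St}). It is smooth, nonnegative and locally finite, each $\psi_j$ is supported in a disk $|\zeta-\zeta_j|\leq d(\zeta_j)/2$, and $\sum_j|\nabla\psi_j|\leq C/d$. Write $\zeta_j=G(z_j)$, $z_j=x_j+iy_j$ and $I_j=I_{z_j}$. Off $\Gamma$, we set
$$
V=\sum_j\psi_jP_j,\qquad P_j(\zeta)=V(\gamma(x_j))+v_{I_j}\cdot(\zeta-\gamma(x_j)).
$$

Let $\zeta=G(z)\notin\Gamma$ lie in the support of $\psi_j$. Then $|\zeta-\zeta_j|$ is at most $d(\zeta)\leq|\zeta-G(x)|$ and at most $d(\zeta_j)\leq|\zeta_j-G(x_j)|$. By (Q2) for $G^{-1}$, we have $|z-z_j|\leq C\min\{|y|,|y_j|\}$. Hence there is a constant $A\geq1$, independent of $z$ and $j$, such that $J=AI_z$ contains $I_j$ and $|J|\leq C|I_j|$. For $s\in J$, we have $|z-s|\leq(A+1)\,{\rm dist}(z,\mathbb R)$, so (Q2) for $G$ gives
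\begin{equation}\label{near}
|\zeta-\gamma(s)|\leq Cd(\zeta)\qquad(s\in J).
\end{equation}
We compare $P_j(\zeta)$ with the number $P=V(\gamma(x))+v_J\cdot(\zeta-\gamma(x))$, which does not depend on $j$:
$$
P_j(\zeta)-P=\int_x^{x_j}(v-v_J)\gamma'+(v_{I_j}-v_J)(\zeta-\gamma(x_j)).
$$
To the integral, we apply H\"older's inequality on $J$ and \eqref{RH} with $q=p'$. For the second term, we use $|v_{I_j}-v_J|\leq C\omega_v(J)$. Together with \eqref{near}, this yields
\begin{equation}\label{jets}
|P_j(\zeta)-P|\leq C\omega_v(J)\,d(\zeta).
\end{equation}
Since $\sum_j\nabla\psi_j=0$ and the $P_j$ are holomorphic, we have at the point $\zeta$
$$
V_{\bar\zeta}=\sum_j(\psi_j)_{\bar\zeta}(P_j-P),\qquad
V_\zeta=\sum_j(\psi_j)_\zeta(P_j-P)+\sum_j\psi_jv_{I_j}.
$$
Thus $|V_{\bar\zeta}(G(z))|\leq C\omega_v(AI_z)$, and (b) follows from Lemma \ref{osc}.

Suppose that $v$ is bounded, and let the constants depend also on $\Vert v\Vert_\infty$. The last formulas show that $\nabla V$ is bounded off $\Gamma$. By \eqref{RH} with $q=1$, $V$ is Lipschitz on $\Gamma$. By \eqref{near} and \eqref{jets}, both $|V(\zeta)-V(\gamma(x))|$ and $|\zeta-\gamma(x)|$ are at most $Cd(\zeta)$. Hence $|V(\zeta)-V(\zeta')|\leq C|\zeta-\zeta'|$ whenever $\zeta'\in\Gamma$. A segment in $\mathbb C$ either misses $\Gamma$ or can be divided at a point of $\Gamma$, and (c) follows.
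\end{proof}

\begin{theorem}\label{right}
There is a bounded linear operator $E:B_p(\mathbb R)\to X_p$ with $d_\mu\widetilde L\circ E={\rm id}$.
\end{theorem}

\begin{proof}
With $V$ as in Lemma \ref{Whitney}, we put
$$
Ev=(1-|\mu|^2)\,\frac{\overline{G_z}}{G_z}\,V_{\bar\zeta}\circ G.
$$
By (b), $E$ vanishes on constants and is bounded. Bounded functions are dense in $B_p(\mathbb R)$. Indeed, if $v_N$ is the composition of $v$ with the nearest-point projection onto the closed disk of radius $N$ about $0$, then $|\Delta v_N|\leq|\Delta v|$ and dominated convergence applies. It is therefore enough to prove $d_\mu\widetilde L(Ev)=v$ for bounded $v$.

Let $W$ be given by (Q1) for $\dot\mu=Ev$. Since $V$ is Lipschitz and $\Gamma$ has zero area, $W_{\bar\zeta}=V_{\bar\zeta}$ as distributions on $\mathbb C$. Thus $W-V$ is an entire function of growth $O(|\zeta|\log|\zeta|)$, and so $W-V=c\zeta+c'$ for some constants. By (a), for $I=[a,b]$,
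$$
\dot F(I)=\frac{W(\gamma(b))-W(\gamma(a))}{\gamma(b)-\gamma(a)}=c+\frac{\int_Iv\gamma'}{\int_I\gamma'}.
$$
By the Lebesgue differentiation theorem, this tends to $c+v(x)$ as $I\to x$ for almost every $x$. Lemma \ref{telescope} gives $\Sigma(D\dot F)=\Delta v$, and \eqref{derivative} completes the proof.
\end{proof}

This proves Theorem \ref{upstairs}. We now pass to the quotient.

\begin{theorem}\label{biholo}
The map $L:{\rm WPC}_p\to B_p(\mathbb R)$ is biholomorphic onto an open set.
\end{theorem}

\begin{proof}
In the Bers coordinates, $\widetilde L=L\circ\widetilde\pi$. Since $\widetilde\pi$ has local holomorphic right inverses by Theorem \ref{structure}, $L$ is holomorphic. It is injective, because a locally absolutely continuous $\gamma$ fixing $0$ and $1$ is determined by $\gamma'$ up to a constant factor.

For $\mu\in\mathcal M_p$, take $E$ from Theorem \ref{right}. The holomorphic map $h(v)=\widetilde L(\mu+Ev)$ is defined near $0\in B_p(\mathbb R)$, and $d_0h={\rm id}$. By the inverse function theorem, $h$ has a holomorphic inverse on a neighborhood of $\widetilde L(\mu)$. This neighborhood lies in the image of $L$, and on it
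$$
L^{-1}(w)=\widetilde\pi\bigl(\mu+Eh^{-1}(w)\bigr),
$$
which is holomorphic.
\end{proof}

\section{The real subspace and the contractibility of the image}\label{real}

It remains to prove the last sentence of Theorem \ref{main}. The next proposition is known; see \cite{ST} for $p=2$ and \cite{WM-3} in general. We include a proof by the classical extension, which is also the one used in \cite{MY}.

Recall the theorem of Beurling and Ahlfors \cite{BA}. Let $f$ be an increasing homeomorphism of $\mathbb R$ such that $|f(I^+)|/|f(I^-)|$ is bounded above and below by positive constants. Then
$$
H(x+iy)=\int_{-1}^1\phi(t)f(x+ty)\,dt,\qquad\phi(t)=\tfrac12+i\,{\rm sgn}\,t,
$$
is a quasiconformal homeomorphism of $\mathbb C$ that extends $f$ and commutes with complex conjugation.

\begin{proposition}\label{BA}
For $u\in B_p^{\mathbb R}(\mathbb R)$, the function $f(x)=\int_0^xe^u$ satisfies the above hypothesis, and the complex dilatation of $H$ belongs to $\mathcal M_p$.
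\end{proposition}

\begin{proof}
For the dyadic subintervals $J$ of an interval $I$, let $\varepsilon_J=|u_{J^+}-u_{J^-}|$. Then $\varepsilon_J^p\leq4\int_{J^-\times J^+}|\Delta u|^p\,d\sigma$, and these rectangles are disjoint up to null sets. Thus $\sum_J\varepsilon_J^p\leq4\Vert u\Vert_{B_p}^p$. Since $|u-u_I|\leq\sum_J\varepsilon_J1_J$ almost everywhere on $I$, Lemma \ref{exp} gives
\begin{equation}\label{Trudinger}
\int_Ie^{q|u-u_I|}\leq C(p,q,u)|I|\qquad(q>0).
\end{equation}
By this and Jensen's inequality, both $|f(I^\pm)|$ are comparable to $|I|e^{u_I}$. So their ratio is bounded above and below, which also forces $f(\mathbb R)=\mathbb R$.

Let $I=I_z$. We have $2H_{\bar z}=\int_{-1}^1(1+it)\phi(t)e^{u(x+ty)}\,dt$ and $\int_{-1}^1(1+it)\phi(t)\,dt=0$. Hence H\"older's inequality and \eqref{Trudinger} give
$$
|H_{\bar z}|\leq\frac C{|I|}\int_I|e^u-e^{u_I}|\leq\frac{Ce^{u_I}}{|I|}\int_I|u-u_I|e^{|u-u_I|}\leq Ce^{u_I}\omega_u(I).
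$$
On the other hand, $2|H_z|\geq|H_x|\geq{\rm Re}\,H_x=(e^u)_I\geq e^{u_I}$. Therefore $|H_{\bar z}/H_z|\leq C\omega_u(I_z)$, and Lemma \ref{osc} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Proposition \ref{ac} and Theorems \ref{holo} and \ref{biholo}, only the assertions on the image are left. By Theorem \ref{structure}, the reflection $\mu^*(z)=\overline{\mu(\bar z)}$ induces a homeomorphism $T_p(\mathbb U)\to T_p(\mathbb L)$. The embedding with Bers coordinates $([\mu],[\mu^*])$ is an increasing homeomorphism of $\mathbb R$. Hence $[\mu]\mapsto L([\mu],[\mu^*])$ is a continuous injection of $T_p(\mathbb U)$ into $B_p^{\mathbb R}(\mathbb R)$. It is onto by Proposition \ref{BA}, applied to $H/f(1)$. In particular, the image of $L$ contains $B_p^{\mathbb R}(\mathbb R)$. The inverse of this bijection is the first coordinate of $L^{-1}$, so it is continuous. Thus $T_p(\mathbb U)$ and $T_p(\mathbb L)$ are homeomorphic to a Banach space. Their product is contractible, and so is $L({\rm WPC}_p)$.
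\end{proof}

\begin{thebibliography}{99}
\bibitem{Ah} L.V. Ahlfors, Lectures on Quasiconformal Mappings, Second Edition, Univ. Lecture Ser. 38, Amer. Math. Soc., 2006.
\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane, Princeton Univ. Press, 2009.
\bibitem{BA} A. Beurling and L.V. Ahlfors, The boundary correspondence under quasiconformal mappings, Acta Math. 96 (1956), 125--142.
\bibitem{Br} H. Brezis, How to recognize constant functions. Connections with Sobolev spaces, Russian Math. Surveys 57 (2002), 693--708.
\bibitem{Cu} G. Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces, Sci. China Ser. A 43 (2000), 267--279.
\bibitem{Gu} H. Guo, Integrable Teichm\"uller spaces, Sci. China Ser. A 43 (2000), 47--58.
\bibitem{MY} G. Martin and C. Yao, Integrable distortion I: Weil--Petersson circle homeomorphisms and the Schoen conjecture, arXiv:2610.25580.
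\bibitem{Mat} K. Matsuzaki, Integrable Teichm\"uller spaces for analysis on Weil--Petersson curves, arXiv:2508.20341.
\bibitem{Mu} J. Mujica, Complex Analysis in Banach Spaces, Dover, 2010.
\bibitem{Pe} J. Peetre, Espaces d'interpolation et th\'eor\`eme de Soboleff, Ann. Inst. Fourier (Grenoble) 16 (1966), 279--317.
\bibitem{Se} S. Semmes, Quasiconformal mappings and chord-arc curves, Trans. Amer. Math. Soc. 306 (1988), 233--263.
\bibitem{Sh} Y. Shen, Weil--Petersson Teichm\"uller space, Amer. J. Math. 140 (2018), 1041--1074.
\bibitem{ST} Y. Shen and S. Tang, Weil--Petersson Teichm\"uller space II: smoothness of flow curves of $H^{\frac32}$-vector fields, Adv. Math. 359 (2020), 106891.
\bibitem{SW} Y. Shen and L. Wu, Weil--Petersson Teichm\"uller space III: dependence of Riemann mappings for Weil--Petersson curves, Math. Ann. 381 (2021), 875--904.
\bibitem{Shi} M. Shishikura, Conformality of quasiconformal mappings at a point, revisited, arXiv:1802.09137.
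\bibitem{St} E.M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton Univ. Press, 1970.
\bibitem{TT} L. Takhtajan and L.P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183(861) (2006).
\bibitem{WM} H. Wei and K. Matsuzaki, Parametrization of the $p$-Weil--Petersson curves: holomorphic dependence, arXiv:2111.14011.
\bibitem{WM-3} H. Wei and K. Matsuzaki, The $p$-Weil--Petersson Teichm\"uller space and the quasiconformal extension of curves, J. Geom. Anal. 32 (2022), 213.
\bibitem{WM-1} H. Wei and K. Matsuzaki, The $p$-integrable Teichm\"uller space for $p\geqslant1$, Proc. Japan Acad. Ser. A Math. Sci. 99 (2023), 37--42.
\bibitem{Ya} M. Yanagishita, Introduction of a complex structure on the $p$-integrable Teichm\"uller space, Ann. Acad. Sci. Fenn. Math. 39 (2014), 947--971.
\end{thebibliography}

\end{document}
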